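\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ci}{\mathrm{i}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Discr}{Discr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{main}{Main Result}

\begin{document}

\title[Hermitian determinantal representations]
{Hermitian determinantal representations, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al Ahmadieh and Vinzant proved that the multiaffine polynomials with Hermitian
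determinantal representations are exactly those whose Rayleigh differences are
Hermitian squares. We give a short proof by induction on the number of variables.
Each step adds one row and one column to the matrix, using only a Schur complement
and Gauss's lemma. The proof works over any unique factorization domain with an
involution, so it covers symmetric representations as well. We also give short
derivations of the consequences for stable polynomials and for the principal minors
of complex Hermitian matrices, where the orbits of one inequality and one equation
turn out to suffice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{principal minor map} sends an $n\times n$ matrix $A$ to the vector
$(\det A[I])_{I\subseteq[n]}$, where $A[I]$ is the submatrix with rows and columns
in $I$. This vector lists the coefficients of $\det(\diag(x_1,\dots,x_n)+A)$, a
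polynomial that is \emph{multiaffine}, that is, of degree at most one in each
variable. To describe the image of a class of matrices, one therefore has to
recognize the multiaffine polynomials arising from that class.

For complex symmetric matrices, equations for the image were conjectured by Holtz
and Sturmfels \cite{HS} and shown to define it set-theoretically by Oeding
\cite{Oeding}. Another approach uses the \emph{Rayleigh differences}
\[
\Delta_{ij}(f)=\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf,
\qquad\text{where }\partial_i=\partial/\partial x_i .
\]
A symmetric representation exists precisely when these are squares. This is due to
Kummer, Plaumann and Vinzant \cite{KPV} over $\R$, and to Al Ahmadieh and Vinzant
\cite{AV21} over unique factorization domains. The main theorem of \cite{AV22} is
the Hermitian analogue, in which squares are replaced by \emph{Hermitian squares}
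$g\overline g$. It appears there as Theorems~5.1 and~5.6, and our purpose is to
give it a simpler proof.

\begin{main}[Corollaries~\ref{cor:pencil} and~\ref{cor:general}]
Let $\K$ be a field with an automorphism of order two and fixed field $\F$, and let
$f\in\F[x_1,\dots,x_m]$ have total degree $n\le m$.
\begin{itemize}
\item[(a)] Suppose that $f$ is multiaffine in $x_1,\dots,x_n$ and that
$x_1\cdots x_n$ has coefficient one. Then
\begin{equation}\label{eq:pencil}
f=\det\Bigl(\diag(x_1,\dots,x_n)+\sum_{k=n+1}^m x_kA_k+A_0\Bigr)
\end{equation}
for some Hermitian matrices $A_0,A_{n+1},\dots,A_m$ over $\K$ if and only if
$\Delta_{ij}(f)$ is a Hermitian square for all $i,j\in[n]$.
\item[(b)] Suppose that $f$ is multiaffine. Then
\begin{equation}\label{eq:general}
f=\lambda\det\Bigl(\sum_{k=1}^m x_kv_kv_k^*+W\Bigr)
\end{equation}
for some $\lambda\in\F$, vectors $v_k$ over $\K$ and Hermitian matrix $W$ over $\K$
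if and only if $\Delta_{ij}(f)$ is a Hermitian square for all $i,j\in[m]$. The
matrices can be taken of size $n$.
\end{itemize}
\end{main}

The proof in \cite{AV22}, which is the only earlier one we know, follows Dixon
\cite{Dixon} in constructing the adjugate of the desired matrix first. This requires
factorizations of all the $\Delta_{ij}(f)$ that are compatible with one another, and
a Hermitian square may factor in many ways. Compatible factors are found by an
algorithm with resultants and greatest common divisors, after a generic change of
coordinates has made the partial derivatives of $f$ irreducible. Reducible
polynomials and finite fields need further arguments.

We construct the matrix itself. Moving $x_n$ into the coefficient ring gives, by
induction, a representation of size $n-1$ that depends rationally on $x_n$ and has
at most one pole. The residue there has rank at most one, and factoring it supplies
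the missing row and column. No compatibility, genericity or irreducibility condition
arises, and the size and characteristic of the field play no role.

The ingredients are classical. Factoring a residue in order to write a rational
matrix as a Schur complement is standard in realization theory \cite{Gilbert}.
Griffin and Tsatsomeros \cite{GT} reconstruct matrices from their principal minors,
under nondegeneracy assumptions, by undoing Schur complements. Our way of clearing
denominators is that of fraction-free elimination \cite{Bareiss}, run backwards. The
first half of the proof of Lemma~\ref{lem:rankone} is a case of the Principal Minor
Theorem \cite{KLS}. That theorem is used in \cite{AV22} to pass from (a) to (b), and
we follow the same plan for this passage. Our proof of the Main Result does not rely
on any of these references.

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:detrep} proves the
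Main Result. The last two sections are applications, giving short proofs of the
theorems of \cite{AV22} on the existence of Hermitian representations of stable
polynomials (Section~\ref{sec:stable}) and on the principal minors of complex
Hermitian matrices (Section~\ref{sec:image}). We do not revisit the equations over
other fields or the counterexamples for general matrices given in that paper.

\section{Background and notation}\label{sec:background}

Let $S$ be a unique factorization domain with an \emph{involution}, by which we mean
a ring automorphism $a\mapsto\overline a$ of order one or two. Let $R$ be its fixed
ring. The involution extends to the fraction field of $S$ and, acting on
coefficients, to polynomial rings over $S$. In particular, $S[t]$ is again a unique
factorization domain with an involution, and its fixed ring is $R[t]$. We write
$M^*=\overline M^{\,T}$ and call $M$ \emph{Hermitian} if $M^*=M$. Since
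$\deg(g\overline g)=2\deg(g)$, a constant that is a Hermitian square in a polynomial
ring over $S$ is already one in $S$.

Put $X_n=\diag(x_1,\dots,x_n)$ and $\x^I=\prod_{i\in I}x_i$, and let the empty
matrix have determinant one. For a scalar $c$ and an $n\times n$ matrix $M$,
\begin{equation}\label{eq:expand}
\det(cX_n+M)=\sum_{I\subseteq[n]}c^{\,n-|I|}\det M[I]\;\x^{[n]\setminus I}.
\end{equation}
If $i\ne j$ and $a,b,c,d$ do not involve $x_i$ or $x_j$, then
\begin{equation}\label{eq:delta}
\Delta_{ij}(ax_ix_j+bx_i+cx_j+d)=bc-ad.
\end{equation}
When $f$ has coefficients in $R$ and degree at most one in $x_i$, the polynomial
$\Delta_{ii}(f)=(\partial_if)^2$ is automatically a Hermitian square. From now on,
Rayleigh differences are taken with $i\ne j$.

\begin{lem}\label{lem:entries}
Let $M$ be a Hermitian matrix over a polynomial ring over $S$ or over its fraction
field. If the principal minors of $M$ of sizes one and two vanish, then $M=0$. If $M$
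has polynomial entries and these minors have degrees at most one and two,
respectively, then all entries of $M$ have degree at most one.
\end{lem}

\begin{proof}
Both statements follow from $M_{ij}\overline{M_{ij}}=M_{ii}M_{jj}-\det M[\{i,j\}]$.
\end{proof}

\begin{lem}\label{lem:derivative}
Let $f$ have degree at most one in $x_k$, where $k\ne i,j$. If $\Delta_{ij}(f)$ is a
Hermitian square, then so is $\Delta_{ij}(\partial_kf)$.
\end{lem}

\begin{proof}
If $\Delta_{ij}(f)=g\overline g$, then $g$ has degree at most one in $x_k$. Comparing
coefficients of $x_k^2$ gives
$\Delta_{ij}(\partial_kf)=\partial_kg\cdot\overline{\partial_kg}$.
\end{proof}

\section{Hermitian determinantal representations}\label{sec:detrep}

\subsection{Representations over rings with an involution}

\begin{thm}\label{thm:main}
Let $f\in R[x_1,\dots,x_n]$ be a multiaffine polynomial in which $x_1\cdots x_n$ has
coefficient one. Then $f=\det(X_n+N)$ for some Hermitian $N\in S^{n\times n}$ if and
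only if every $\Delta_{ij}(f)$ is a Hermitian square in $S[x_1,\dots,x_n]$.
\end{thm}

For the trivial involution, this is the symmetric criterion
\cite[Theorem~3.5]{AV21}.

\begin{proof}[Proof of $(\Rightarrow)$]
This is a form of the Desnanot--Jacobi identity. We prove it for any nonzero
$f=\det M$, where $M=\sum_kx_kv_kv_k^*+W$ with vectors $v_k$ and a Hermitian matrix
$W$ over $S$. Let $U$ have columns $v_i,v_j$, and let $G$ be the Hermitian
$2\times2$ matrix $U^*M^{-1}U$. Adding $s$ to $x_i$ and $t$ to $x_j$ turns $f$ into
\[
\det\bigl(M+U\diag(s,t)U^*\bigr)=f\det\bigl(\mathrm{Id}_2+\diag(s,t)G\bigr)
=f\cdot(1+sG_{11}+tG_{22}+st\det G).
\]
Reading off the derivatives gives $\Delta_{ij}(f)=f^2G_{12}G_{21}=g\overline g$,
where $g=fG_{12}=v_i^*M^{\rm adj}v_j$ is a polynomial. Here $M^{\rm adj}$ is the
adjugate of $M$.
\end{proof}

The converse needs one lemma.

\begin{lem}\label{lem:rankone}
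Let $P\in S^{k\times k}$ be Hermitian. If its diagonal entries are Hermitian squares
in $S$ and its principal minors of size at least two vanish, then $P=ww^*$ for some
$w\in S^k$.
\end{lem}

\begin{proof}
If the diagonal of $P$ is zero, then $P=0$ by Lemma~\ref{lem:entries}. So we may
assume that $P_{11}=g\overline g\ne0$. Working over the fraction field, let $v$ be
the first column of $P$ divided by $\overline g$. The Hermitian matrix $Q=P-vv^*$
has zero first row and column, and its remaining block is the Schur complement of
$P_{11}$. For nonempty $I\subseteq\{2,\dots,k\}$ we thus have
$P_{11}\det Q[I]=\det P[I\cup\{1\}]=0$. By Lemma~\ref{lem:entries}, $Q=0$, so
$P=vv^*$.

Write $v=(a/b)u$, where $a,b\in S$ are coprime and no prime divides all entries of
$u\in S^k$. Then no prime divides all entries $u_i\overline{u_j}$ of $uu^*$. The
equation $b\overline b\,P=a\overline a\,uu^*$ therefore shows that $b$ divides
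$a\overline a$, and hence that $b$ divides $\overline a$. So $w=(\overline a/b)u$
lies in $S^k$, and $ww^*=vv^*=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(\Leftarrow)$]
We prove the following statement by induction on $n$, for all $S$ at once. The
theorem is the case $c=1$.

\begin{claim*}
Let $f\in R[x_1,\dots,x_n]$ be multiaffine, and suppose that $x_1\cdots x_n$ has
coefficient $c\ne0$. If every $\Delta_{ij}(f)$ is a Hermitian square, then
$\det(cX_n+N)=c^{n-1}f$ for some Hermitian $N\in S^{n\times n}$.
\end{claim*}

If $n=1$, then $f=cx_1+d$ and we take $N=(d)$. For $n\ge2$, put $t=x_n$ and write
\[
f=\sum_{I\subseteq[n-1]}\ell_I\,\x^{[n-1]\setminus I},
\qquad \ell=\ell_\emptyset=ct+d,
\]
where each $\ell_I\in R[t]$ has degree at most one. The induction hypothesis, applied
over $S[t]$, gives a Hermitian matrix $M=M(t)$ over $S[t]$ with
$\det(\ell X_{n-1}+M)=\ell^{\,n-2}f$. By \eqref{eq:expand},
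\begin{equation}\label{eq:minors}
\det M[I]=\ell^{\,|I|-1}\ell_I\qquad\text{for all nonempty }I\subseteq[n-1].
\end{equation}
This has degree at most $|I|$ in $t$. By Lemma~\ref{lem:entries}, $M=tA+B$ for some
Hermitian matrices $A$ and $B$ over $S$.

We apply Lemma~\ref{lem:rankone} to the Hermitian matrix
\[
P=dA-cB=\ell A-cM .
\]
Since $P=-c\,M(-d/c)$ and $\ell$ vanishes at $t=-d/c$, equation \eqref{eq:minors}
shows that the principal minors of $P$ of size at least two vanish. For $i<n$,
differentiating $f$ once in each variable other than $x_i$ and $t$ leaves
\[
\ell x_i+\ell_{\{i\}}=(ct+d)x_i+A_{ii}t+B_{ii}.
\]
The Rayleigh difference $\Delta_{in}$ of this polynomial is $dA_{ii}-cB_{ii}=P_{ii}$,
which is therefore a Hermitian square by Lemma~\ref{lem:derivative}. Hence $P=ww^*$
for some $w\in S^{n-1}$.

Now take $N=\begin{pmatrix}A&w\\ w^*&d\end{pmatrix}$. The last diagonal entry of
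$cX_n+N$ is $\ell$, and its Schur complement is
\[
cX_{n-1}+A-\frac{P}{\ell}=\frac c\ell\,(\ell X_{n-1}+M).
\]
Therefore $\det(cX_n+N)=\ell\cdot(c/\ell)^{n-1}\cdot\ell^{\,n-2}f=c^{n-1}f$.
\end{proof}

\begin{remark}
Factorizations of Hermitian squares enter only through Lemma~\ref{lem:rankone}. An
unsuitable choice of $g$ shows up there as a denominator $b$, which is removed by
replacing $a$ with $\overline a$. This leaves $M$ unchanged, so no earlier step ever
has to be revised.
\end{remark}

\begin{example}
We run the induction on $f=x_1x_2x_3x_4-\sum_{i<j}x_ix_j+1$, the polynomial of
\cite[Example~4.8]{AV22}. Write $N_k$ for the matrix of size $k$ and put
$z=x_4+\ci$. We start from $N_1=(1-x_2x_3-x_2x_4-x_3x_4)$. The first step has
$P=(x_3^2+1)(x_4^2+1)$, and the choice $w=(x_3+\ci)z$ gives
\[
N_2=\begin{pmatrix}-x_3-x_4&(x_3+\ci)z\\ (x_3-\ci)\overline z&-x_3-x_4\end{pmatrix}.
\]
In the next two steps $\ell=x_3x_4-1$ and $\ell=x_4$. We may take $w=(z,\ci z)^T$ and
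then $w=(1,\ci,\ci)^T$, obtaining
\[
N_3=\begin{pmatrix}-1&z&z\\ \overline z&-1&\ci z\\
\overline z&-\ci\overline z&-1\end{pmatrix},
\qquad
N_4=\begin{pmatrix}0&1&1&1\\ 1&0&\ci&\ci\\ 1&-\ci&0&\ci\\
1&-\ci&-\ci&0\end{pmatrix},
\]
and $f=\det(X_4+N_4)$.
\end{example}

\subsection{Linear representations over fields}

Let $\K$ be a field with an involution and fixed field $\F$. The next two corollaries
are the two parts of the Main Result.

\begin{cor}\label{cor:pencil}
Let $f\in\F[x_1,\dots,x_m]$ have total degree $n\le m$ and be multiaffine in
$x_1,\dots,x_n$, and suppose that $x_1\cdots x_n$ has coefficient one. Then $f$ has a
representation \eqref{eq:pencil} with Hermitian matrices over $\K$ if and only if
$\Delta_{ij}(f)$ is a Hermitian square in $\K[x_1,\dots,x_m]$ for all $i,j\in[n]$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $S=\K[x_{n+1},\dots,x_m]$. As $\deg(f)=n$, the
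coefficient in $S$ of $\x^{[n]\setminus I}$ has degree at most $|I|$, and for
$I=\emptyset$ it equals one. If $f=\det(X_n+N)$ with $N$ Hermitian, this coefficient
is $\det N[I]$, so the entries of $N$ have degree at most one by
Lemma~\ref{lem:entries}.
\end{proof}

\begin{cor}\label{cor:general}
A multiaffine polynomial $f\in\F[x_1,\dots,x_m]$ has a representation
\eqref{eq:general} if and only if $\Delta_{ij}(f)$ is a Hermitian square in
$\K[x_1,\dots,x_m]$ for all $i,j\in[m]$. For $f\ne0$, the representation can be
taken of size $n=\deg(f)$.
\end{cor}

\begin{proof}
Scaling $f$ by $\lambda\in\F$ multiplies $\Delta_{ij}(f)$ by
$\lambda\overline\lambda$, so necessity was shown in the proof of
Theorem~\ref{thm:main}. The converse is trivial for constant $f$. Otherwise, after
scaling $f$ and reordering the variables, $x_1\cdots x_n$ has coefficient one, and
Corollary~\ref{cor:pencil} gives a Hermitian representation \eqref{eq:pencil}.

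Fix $j>n$. The coefficient of $x_j^{|I|}\x^{[n]\setminus I}$ in $f$ is $\det A_j[I]$,
so this minor vanishes for $|I|\ge2$. For $i\le n$, differentiating $f$ in the
variables $x_k$ with $k\in[n]\setminus\{i\}$ leaves
$x_i+\sum_{k>n}(A_k)_{ii}x_k+(A_0)_{ii}$. Its Rayleigh difference $\Delta_{ij}$ is
$(A_j)_{ii}$, which is thus a Hermitian square by Lemma~\ref{lem:derivative}. Now
Lemma~\ref{lem:rankone} gives $A_j=v_jv_j^*$. Take $W=A_0$ and let $v_1,\dots,v_n$ be
the standard basis vectors.
\end{proof}

\section{Determinantal stable polynomials}\label{sec:stable}

From here on the involution is complex conjugation. Both applications use the same
test for Hermitian squares.

\begin{lem}\label{lem:positive}
Let $q\in\R[x_1,\dots,x_m]$ be nonzero and nonnegative on $\R^m$. If each irreducible
factor of $q$ over $\C$ has degree exactly one in some variable, then $q$ is a
Hermitian square.
\end{lem}

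\begin{proof}
The irreducible factors that are not proportional to real polynomials occur in
conjugate pairs of equal multiplicity. Consider a real factor $p=\alpha x_k+\beta$,
irreducible over $\C$, where $\alpha\ne0$ and $\beta$ do not involve $x_k$. Write
$q=p^er$ with $p\nmid r$. By Gauss's lemma, substituting $x_k=-\beta/\alpha$ in $r$
gives a nonzero rational function. Fix real values of the other variables at which
neither $\alpha$ nor this function vanishes. Then $q$ becomes a nonnegative
polynomial in $x_k$ with a real root of multiplicity $e$, so $e$ is even. It follows
that $q=\lambda g\overline g$ for a constant $\lambda$, which must be positive.
\end{proof}

A real polynomial is \emph{stable} if it does not vanish when all variables lie in
the open upper half-plane. We use two known facts. Giving a variable a real value
turns a stable polynomial into a stable polynomial or zero \cite[Lemma~2.4]{Wagner}.
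The Rayleigh differences of a real multiaffine stable polynomial are nonnegative at
all real points \cite[Theorem~5.6]{Branden}.

\begin{thm}[{\cite[Theorem~6.4]{AV22}}]\label{thm:stable}
If a stable polynomial $f\in\R[x_1,\dots,x_m]$ has a representation
\eqref{eq:pencil} with complex matrices, then it has one with Hermitian matrices.
\end{thm}

\begin{proof}
Write $f=\det M$, where $M=X_n+A$ and $A=A_0+\sum_{k>n}x_kA_k$, and let
$G=M^{\rm adj}$. For distinct $i,j\in[n]$, the Desnanot--Jacobi identity gives
$\Delta_{ij}(f)=G_{ij}G_{ji}$, and the two facts above show that this is nonnegative
on $\R^m$. By Lemma~\ref{lem:positive} and Corollary~\ref{cor:pencil}, it suffices to
show that an irreducible factor $p$ of a nonzero $G_{ij}$ has degree one in some
variable.

This is clear if $p$ involves one of $x_1,\dots,x_n$, since $G_{ij}$ is multiaffine
in these variables. Otherwise $p$ divides every coefficient of $G_{ij}$ with respect
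to them. Consider the standard expansion
\[
G_{ij}=\sum(-1)^rA_{i_0i_1}\cdots A_{i_{r-1}i_r}
\det M\bigl[[n]\setminus\{i_0,\dots,i_r\}\bigr]
\]
over all paths $i=i_0,\dots,i_r=j$ of distinct indices. Choose a shortest path whose
product of entries is nonzero, and let $V$ be its set of indices. Any other such path
inside $V$ would skip ahead somewhere along the chosen one and so produce a shorter
path. Hence the coefficient of $\x^{[n]\setminus V}$ is
$\pm A_{i_0i_1}\cdots A_{i_{r-1}i_r}$. Thus $p$ divides a nonzero entry of $A$ and
has total degree one.
\end{proof}

\section{The image of the principal minor map}\label{sec:image}

For $\mathbf a=(a_I)_{I\subseteq[n]}\in\R^{2^n}$, let
$f_{\mathbf a}=\sum_Ia_I\x^{[n]\setminus I}$. The group $\SL_2(\R)^n\rtimes S_n$ acts
on multiaffine polynomials: $S_n$ permutes the variables, and
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the $k$th factor
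substitutes $(ax_k+b)/(cx_k+d)$ for $x_k$ and multiplies by $cx_k+d$. We set
$\Discr_x(\alpha x^2+\beta x+\delta)=\beta^2-4\alpha\delta$. For multiaffine $f$,
define
\[
E(f)=\Delta_{12}(f)(0)\qquad\text{and}\qquad C(f)=b_1^3-4b_0b_1b_2+8b_0^2b_3,
\]
where $\sum_kb_kx_4^k$ is the restriction of $\Discr_{x_3}\Delta_{12}(f)$ to
$x_5=\dots=x_n=0$. These forms, both taken from \cite{AV22}, have degrees $2$ and
$12$ in the coefficients of $f$. We take $E=0$ if $n<2$ and $C=0$ if $n<4$.

\begin{thm}\label{thm:image}
A vector $\mathbf a\in\R^{2^n}$ with $a_\emptyset=1$ lists the principal minors of a
complex Hermitian matrix if and only if $E(\gamma\cdot f_{\mathbf a})\ge0$ and
$C(\gamma\cdot f_{\mathbf a})=0$ for all $\gamma\in\SL_2(\R)^n\rtimes S_n$.
\end{thm}

The proof reads $C=0$ as a differential equation. For a function $h$ of one variable,
put $\mathcal Dh=(h')^3-2hh'h''+\frac43h^2h'''$. Direct computation gives
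\begin{equation}\label{eq:ode}
\mathcal D\Bigl(\sum_kb_kt^k\Bigr)\Big|_{t=0}=b_1^3-4b_0b_1b_2+8b_0^2b_3
\qquad\text{and}\qquad
\mathcal D(\rho^2)=\tfrac83\rho^5\rho'''.
\end{equation}

\begin{proof}[Proof of $(\Rightarrow)$]
Suppose that $\Delta_{ij}(f)=g\overline g$, so that $g$ is multiaffine, and let
$\gamma\in\SL_2(\R)$ act on $x_k$. By \eqref{eq:delta}, $\Delta_{ij}(\gamma\cdot f)$
equals $\Delta_{ij}(f)$ if $k\in\{i,j\}$ and
$(\gamma\cdot g)\overline{(\gamma\cdot g)}$ otherwise. Together with
Theorem~\ref{thm:main}, this shows that every $f$ in the orbit of $f_{\mathbf a}$ has
$\Delta_{12}(f)=g\overline g$ for some multiaffine $g$. In particular $E(f)\ge0$.
Writing $g=sx_3+r$, we find
$\Discr_{x_3}\Delta_{12}(f)=(s\overline r-\overline sr)^2$. This is the square of a
polynomial of degree at most two in $x_4$, so $C(f)=0$ by \eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of $(\Leftarrow)$]
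By Theorem~\ref{thm:main}, we must show that each nonzero
$q=\Delta_{ij}(f_{\mathbf a})$ is a Hermitian square. Let $\gamma$ range over
permutations combined with real translations of the variables. The inequalities then
say that $q\ge0$ on $\R^n$. For $k\ne i,j$, the polynomial $H=\Discr_{x_k}q$ involves
only the variables $x_l$ with $l\ne i,j,k$, and the equations say that
$\mathcal DH=0$ with respect to each of them.

If $H\ne0$, take an analytic square root $\rho$ of $H$ near a point where $H$ does
not vanish. By \eqref{eq:ode}, $\partial_l^3\rho=0$ for all $l$, so the Taylor series
of $\rho$ is a polynomial. In all cases, then, $H$ is the square of a complex
polynomial. Consequently $q$ is not an irreducible quadratic in $x_k$ over
$\C(x_l:l\ne k)$, and by Gauss's lemma it has no irreducible factor over $\C$ of
degree two in $x_k$. As $k$ was arbitrary, all irreducible factors of $q$ are
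multiaffine, and Lemma~\ref{lem:positive} applies.
\end{proof}

\begin{remark}
The description in \cite[Corollary~7.13]{AV22} uses the orbits of $E$ and $C$ and
three more. One is the hyperdeterminant inequality, which says that the discriminant
above is nonpositive. The other two are cubic equations in $b_0,\dots,b_4$ that hold
for every square of a quadratic. All three follow from the formula
$(s\overline r-\overline sr)^2$ for the discriminant. So Theorem~\ref{thm:image}
recovers that corollary and shows that these three orbits can be omitted.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV21} A.~Al Ahmadieh and C.~Vinzant.
Characterizing principal minors of symmetric matrices via determinantal multiaffine
polynomials. arXiv:2105.13444, 2021.

\bibitem{AV22} A.~Al Ahmadieh and C.~Vinzant.
Determinantal representations and the image of the principal minor map.
\emph{Int. Math. Res. Not.}, 2024(10), doi:10.1093/imrn/rnae038.
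Statement numbers refer to arXiv:2205.05267.

\bibitem{Bareiss} E.~H. Bareiss.
Sylvester's identity and multistep integer-preserving Gaussian elimination.
\emph{Math. Comp.}, 22:565--578, 1968.

\bibitem{Branden} P.~Br\"and\'en.
Polynomials with the half-plane property and matroid theory.
\emph{Adv. Math.}, 216:302--320, 2007.

\bibitem{Dixon} A.~C. Dixon.
Note on the reduction of a ternary quantic to a symmetrical determinant.
\emph{Proc. Cambridge Philos. Soc.}, 11:350--351, 1902.

\bibitem{Gilbert} E.~G. Gilbert.
Controllability and observability in multivariable control systems.
\emph{J. SIAM Control Ser. A}, 1:128--151, 1963.

\bibitem{GT} K.~Griffin and M.~J. Tsatsomeros.
Principal minors, Part II: The principal minor assignment problem.
\emph{Linear Algebra Appl.}, 419:125--171, 2006.

\bibitem{HS} O.~Holtz and B.~Sturmfels.
Hyperdeterminantal relations among symmetric principal minors.
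\emph{J. Algebra}, 316:634--648, 2007.

\bibitem{KLS} V.~Kodiyalam, T.~Y. Lam, and R.~G. Swan.
Determinantal ideals, Pfaffian ideals, and the principal minor theorem.
\emph{Contemp. Math.}, 456:35--60, 2008.

\bibitem{KPV} M.~Kummer, D.~Plaumann, and C.~Vinzant.
Hyperbolic polynomials, interlacers, and sums of squares.
\emph{Math. Program.}, 153:223--245, 2015.

\bibitem{Oeding} L.~Oeding.
Set-theoretic defining equations of the variety of principal minors of symmetric
matrices. \emph{Algebra Number Theory}, 5:75--109, 2011.

\bibitem{Wagner} D.~G. Wagner.
Multivariate stable polynomials: theory and applications.
\emph{Bull. Amer. Math. Soc.}, 48:53--84, 2011.

\end{thebibliography}

\end{document}
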